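\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathbf{z}}

\title{Ramsey multiplicity and the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr and Rosta conjectured that a random coloring asymptotically minimizes the number of monochromatic copies of any graph $H$. Tur\'an colorings show that this can fail by a factor which is super-exponential in the number of edges of $H$, and the failure is far larger with three colors. These examples have large chromatic number.

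We prove that for graphs of bounded chromatic number, and for any fixed number of colors, the conjecture holds up to a polylogarithmic factor in the exponent. It holds up to a constant factor in the exponent once the average degree is at least $\log^5\Delta$, where $\Delta$ is the maximum degree.

This follows from a general counting theorem. In a graph with positive $K_r$-density, every $r$-colorable graph with $n$ vertices and $m$ edges has homomorphism density at least $\exp(-O(m+n\log^5\Delta))$.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $H$ be a graph with $n$ vertices and $m$ edges, and let $q\ge2$. Take the least number of monochromatic labeled copies of $H$ in a $q$-coloring of $E(K_N)$, and divide it by $N(N-1)\dotsb(N-n+1)$. As $N\to\infty$, this ratio converges to the \emph{$q$-color Ramsey multiplicity constant} $c_q(H)$. We write $c(H)=c_2(H)$. Coloring at random gives
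\begin{equation}\label{eq:random}
c_q(H)\le q^{1-m}.
\end{equation}
For two colors, Goodman \cite{Goodman} showed that \eqref{eq:random} is tight for the triangle. Erd\H os \cite{Erdos} conjectured that it is tight for all cliques, and Burr and Rosta \cite{BR} that it is tight for all graphs. Counterexamples were found by Sidorenko \cite{Sidorenko} and Thomason \cite{Thomason}.

Fox \cite{Fox} showed that \eqref{eq:random} does not even give the right order of magnitude for the exponent. In the \emph{Tur\'an coloring}, the vertices are split into $r-1$ equal parts, with red edges inside the parts and blue edges between them. It shows that $c(H)\le(r-1)^{1-n}$ whenever $H$ is connected and $\chi(H)=r$. For a large clique with many pendant edges, this gives $c(H)\le 2^{-\Omega(m\log m)}$. Fox and Wigderson \cite{FW} later proved that the Tur\'an coloring is exactly optimal for graphs obtained from a color-critical graph of chromatic number at least four by adding enough pendant edges.

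Lower bounds that apply to general graphs are much weaker. Fox \cite{Fox} conjectured that $c(H)\ge2^{-m^{1+o(1)}}$ for all $H$, and Conlon, Fox and Sudakov \cite{CFS2} proved that $c(H)\ge 2^{-O(m^{4/3}\log^2m)}$. They also showed that with three colors, some graphs have $c_3(H)\le2^{-\Omega(m^{3/2})}$. Very recently, Dragani\'c and Sudakov \cite{DS} proved the matching bound $c_q(H)\ge2^{-O_q(m^{3/2})}$. They proved as well that $c_q(H)\ge2^{-O_q(\Delta n)}$ if $H$ has maximum degree $\Delta$, which has the right exponent when $H$ is nearly regular.

\subsection{Our results}
The constructions above that give a superlinear exponent all use graphs of large chromatic number. Our first theorem says that, up to logarithmic factors, there is no other way to beat the random coloring by a large margin. All logarithms are natural.

\begin{thm}\label{thm:ramsey}
For all $q,r\ge2$ there is a constant $C=q^{O(qr^3)}$ with the following property. If $H$ is an $r$-colorable graph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge2$, then
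\[
c_q(H)\ge\exp\bigl(-C(m+n\log^5\Delta)\bigr).
\]
\end{thm}

For fixed $q$ and $r$, combining this with \eqref{eq:random} gives
\[
c_q(H)=2^{-\Theta(m)}
\]
for every $r$-colorable $H$ of average degree at least $\log^5\Delta$, however unevenly the degrees are distributed. For all $r$-colorable $H$ we get $c_q(H)\ge2^{-O(m\log^5m)}$, since isolated vertices do not affect $c_q(H)$. More generally, the bound $2^{-m^{1+o(1)}}$ conjectured by Fox for two colors holds for any fixed number of colors when $\chi(H)=o((\log m)^{1/3})$. We do not prove his conjecture for larger chromatic numbers.

The constant $C$ has to grow with $r$. For two colors this does not follow from the Tur\'an coloring, whose exponent $O(n\log\Delta)$ is absorbed by the second term. It follows instead from a third kind of coloring, which can be far better than both of the standard ones.

\begin{prop}\label{prop:third}
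For every large $r$, there is a connected graph $H$ with $\chi(H)=\Delta(H)=r$, with $n=(1+o(1))r^{3/2}$ vertices and with $m=(1+o(1))r^2$ edges, such that $c(H)\le m^{-(1/12+o(1))m}$.
\end{prop}

For these graphs the random coloring gives only $2^{1-m}$, and the Tur\'an coloring gives only $2^{-o(m)}$.

\subsection{Counting in graphs with many cliques}
The coloring enters the proof of Theorem \ref{thm:ramsey} only to supply a color with many copies of $K_r$. Let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. The following is our main result.

\begin{thm}\label{thm:main}
For all $r\ge2$ and $0<\gamma\le1/e$ there is a constant $C=\gamma^{-O(r)}$ with the following property. Let $G$ be a graph with $t(K_r,G)\ge\gamma$. If $H$ is an $r$-colorable graph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge2$, then
\[
t(H,G)\ge\exp\bigl(-C(m+n\log^5\Delta)\bigr).
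\]
\end{thm}

Random graphs show that an exponent of order $m$ is necessary. The supersaturation theorem of Erd\H os and Simonovits \cite{ES} gives $t(K_r,G)=\Omega_{r,\delta}(1)$ for large $G$ of edge density at least $1-\frac1{r-1}+\delta$. Theorem \ref{thm:main} therefore yields a form of their theorem with a nearly optimal dependence on $H$.

Two classical cases may be compared with it. For $r=2$, Conlon, Fox and Sudakov \cite{CFS1} proved an approximate form of Sidorenko's conjecture, which implies that $t(H,G)\ge t(K_2,G)^{m+n}$. For balanced complete $r$-partite $H$, a bound of the form $e^{-O(m)}$ follows by averaging from Nikiforov's blowup theorem \cite{Nikiforov}. The recent embedding results in \cite{CL,DS} charge each vertex of $H$ according to the maximum degree or the degeneracy of the whole graph. The degeneracy times $n$ can have order $m^{3/2}$ already for bipartite graphs. The point of Theorem \ref{thm:main} is that each vertex is charged according to its own degree.

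\subsection{The Tur\'an coloring}
Theorem \ref{thm:main} also tells us when pendant edges make the Tur\'an coloring optimal to first order in the exponent.

\begin{cor}\label{cor:turan}
Fix $r\ge3$. Let $H_0$ be a connected graph with chromatic number $r$ and $m_0$ edges, and let $H$ be obtained from it by adding $w$ pendant edges. As $w/(m_0\log^5m_0)\to\infty$, we have $c(H)=(r-1)^{-w+o(w)}$.
\end{cor}

By \eqref{eq:random}, the conclusion is false if $w=o(m_0)$, so the threshold is correct up to the logarithmic factor. The theorem of Fox and Wigderson \cite{FW} has a stronger, exact conclusion, but it needs $w$ to be at least $v(H_0)^{10r}$.

\subsection{Outline and notation}
We embed $H$ in rounds, going from high degrees to low degrees. Throughout, we keep a shrinking random sample of $V(G)$, the \emph{reservoir}, which is divided into $r$ classes. Each image must be adjacent to all current reservoir points outside its own class. Later vertices of $H$ then have candidates available in the reservoir.

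If the reservoir has size about $M$, this requirement costs a factor $e^{-O(M)}$. The image therefore carries $O(M)$ information about the reservoir, which is $O(1)$ per point. The key step is to shrink the reservoir in such a way that information decays at the same rate as size. The neighbors of a vertex of degree $d$ then reveal only $O(d)$ information per point, even if their own degrees are far larger than $d$. This forces their common neighborhood to be large.

Several ingredients come from earlier work. Nested common neighborhoods of random vertices were used by Fox and Sudakov \cite{FS}, and a fixed clique serves as a source of candidates in \cite{DS}. The choice of sets in Lemma \ref{lem:kernel} is that of Fox, Wigderson and Zhou \cite{FWZ}. Lemma \ref{lem:codegree} uses the positivity and decoupling arguments of Kelley and Meka \cite{KM}, in the graph form developed in \cite{FHHK,KLM}. Lemma \ref{lem:thin} is a version of Shearer's inequality \cite{CGFS}. The new ingredient is the shrinking reservoir, together with its analysis.

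Section \ref{sec:lemmas} contains these general lemmas, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:ramsey} derives the results on Ramsey multiplicity. We finish with open problems in Section \ref{sec:end}.

We write $\E_{x\in S}$ for the uniform average over $S$. Entropy is denoted by $\mathbf H$ and mutual information by $I$; all of our random variables are discrete. A \emph{Poisson sample} of a finite set $A$ is a random multiset $X$ whose multiplicities $X(x)$ are independent Poisson variables. Its \emph{intensity} is the function $x\mapsto\E X(x)$. Points of a multiset are always counted with multiplicity.

\section{General lemmas}\label{sec:lemmas}

\subsection{Regularizing the host graph}
We will work with sets $A_1,\dots,A_r\subseteq V(G)$, called \emph{classes}. We regard them as disjoint copies, with adjacency inherited from $G$, and write $A$ for their disjoint union. For $S\subseteq A$ let $\mu_a(S)=|S\cap A_a|/|A_a|$.

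\begin{lem}\label{lem:kernel}
Let $t(K_r,G)\ge\gamma>0$ and $0<\varepsilon<1$. There are classes $A_1,\dots,A_r$, each of size at least $\gamma^{1/\varepsilon}|V(G)|$, and a symmetric function $B:A\times A\to[0,1/\gamma]$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $B(x,y)=1$ if $x,y$ lie in the same class. If they lie in different classes and $B(x,y)>0$, then they are adjacent.
\item $\E_{y\in A_a}B(x,y)\ge1-\varepsilon$ for all $x\in A$ and $a\in[r]$.
\item $\E_{x\in S,\,y\in T}B(x,y)\le(\mu_b(S)\mu_a(T))^{-\varepsilon}$ for all $a,b$ and all nonempty $S\subseteq A_b$, $T\subseteq A_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau(A_1,\dots,A_r)$ be the proportion of tuples in $A_1\times\dots\times A_r$ that form a clique. Choose nonempty sets maximizing
\[
\tau(A_1,\dots,A_r)\prod_a\bigl(|A_a|/|V(G)|\bigr)^\varepsilon.
\]
The maximum is at least $\gamma$ and every factor is at most $1$. This gives the bound on $|A_a|$, and shows that $\tau=\tau(A_1,\dots,A_r)$ is at least $\gamma$.

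Set $B=1$ within classes. For $x\in A_b$ and $y\in A_a$ with $a\ne b$, let $\tau B(x,y)$ be the clique density obtained on replacing $A_b$ by $\{x\}$ and $A_a$ by $\{y\}$. Then (a) is clear, and (c) follows from maximality.

For (b), we may assume that $x\in A_b$ with $b\neq a$. The quantity $t_x=\E_{y\in A_a}B(x,y)$ has average $1$ over $A_b$, so we may also assume that $N=|A_b|>1$. Applying (c) to $S=A_b\setminus\{x\}$ and $T=A_a$ gives
\[
1-\frac{t_x}{N}\le\Bigl(1-\frac1N\Bigr)^{1-\varepsilon}\le1-\frac{1-\varepsilon}{N}.\qedhere
\]
\end{proof}

For a sequence $\z=(z_1,\dots,z_j)$ of points of $A$, define its \emph{codegree} in $A_a$ by
\[
d_a(\z)=\E_{y\in A_a}\prod_{i=1}^jB(z_i,y).
\]
The empty sequence has codegree $1$. Property (c) is only an upper bound, but it yields two-sided control of codegrees with a very small probability of error.

\begin{lem}\label{lem:codegree}
Let $\gamma\le1/e$ and $\ell=\log(1/\gamma)$, and let the integer $s$ exceed a suitable absolute constant. Let $B$ be given by Lemma \ref{lem:kernel} with $\varepsilon=10^{-7}\ell^{-2}s^{-5}$. Suppose that $0\le j\le s$ and that $z_1,\dots,z_j,x$ are independent, each uniform on some class. Then for every $a$,
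\[
\Pr\Bigl(|d_a(\z,x)-d_a(\z)|>\frac1{10s}\Bigr)\le e^{-3\ell s^2}.
\]
\end{lem}

\begin{proof}
Choose an even integer $k\in[3\ell s^2,4\ell s^2]$. Put $Q=4\ell sk$ and $\delta=10^{-4}s^{-2}$, and note that $7\varepsilon Q\le\delta$.

We begin with upper tails. Let $f:A_a\to[0,e^Q]$ have average at most $\nu$, where $\nu\ge1$, and let $S\subseteq A_b$ be nonempty. Applying Lemma \ref{lem:kernel}(c) to the level sets of $f$, and then H\"older's inequality, we get
\[
\E_{z\in S}\E_{y\in A_a}B(z,y)f(y)\le\mu_b(S)^{-\varepsilon}\int_0^{e^Q}\mu_a(\{f>u\})^{1-\varepsilon}\,du\le\mu_b(S)^{-\varepsilon}e^{\varepsilon Q}\nu.
\]
So at most an $e^{-Q}$ fraction of $z\in A_b$ have $\E_yB(z,y)f(y)>e^{2\varepsilon Q}\nu$.

Now let $\mathbf w$ be a sequence of $i\le2s$ independent points, each uniform on a class. A product of at most $2s$ values of $B$ is at most $e^{2\ell s}\le e^Q$. Adding the points one at a time therefore gives
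\begin{equation}\label{eq:tail}
\Pr\bigl(d_a(\mathbf w)>e^{2\varepsilon Qi}\bigr)\le ie^{-Q}.
\end{equation}
Since $e^{4\varepsilon Qs}\le1.1$, it follows that
\begin{equation}\label{eq:moment}
\E\,d_a(\mathbf w)^k\le1.1^k+2se^{-Q+2\ell sk}\le2^k.
\end{equation}

Next let $x'$ be an independent copy of $x$, and set
\[
h=\E_{y\in A_a}(B(x,y)-1)(B(x',y)-1)=d_a(x,x')-d_a(x)-d_a(x')+1.
\]
Always $|h|\le e^{2\ell}$. By \eqref{eq:tail} and Lemma \ref{lem:kernel}(b), outside an event of probability at most $2e^{-Q}$ we have $h\le e^{4\varepsilon Q}-1+2\varepsilon\le\delta$. For every positive integer $i$,
\begin{equation}\label{eq:positive}
\E h^i=\E_{y_1,\dots,y_i\in A_a}\Bigl(\E_x\prod_{l=1}^i(B(x,y_l)-1)\Bigr)^2\ge0.
\end{equation}
As $k+1$ is odd, this gives
\[
\E|h|^{k+1}\le2\,\E\max(h,0)^{k+1}\le2\delta^{k+1}+4e^{-Q+2\ell(k+1)}\le4\delta^{k+1}.
\]
The last step uses $Q-2\ell(k+1)\ge\ell s(k+1)$ and $\delta\ge2e^{-\ell s}$. Hence $\E h^k\le(2\delta)^k$.

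Finally, let $\z'$ be an independent copy of $\z$. We expand the $k$th power and apply the Cauchy--Schwarz inequality, followed by \eqref{eq:positive} and \eqref{eq:moment}:
\begin{align*}
\E\bigl(d_a(\z,x)-d_a(\z)\bigr)^k
&=\E_{y_1,\dots,y_k\in A_a}\Bigl(\E_x\prod_l(B(x,y_l)-1)\Bigr)\Bigl(\E_{\z}\prod_{l}\prod_iB(z_i,y_l)\Bigr)\\
&\le\bigl(\E h^k\bigr)^{1/2}\bigl(\E\,d_a(\z,\z')^k\bigr)^{1/2}\le(2\sqrt\delta)^k=(50s)^{-k}.
\end{align*}
By Markov's inequality, the probability in the statement is at most $5^{-k}$.
\end{proof}

\subsection{Information about Poisson samples}
The next lemma says that a random thinning contracts information by the largest probability with which any point survives.

\begin{lem}\label{lem:thin}
Let $X$ be a Poisson sample of $A$ and let $\Psi$ be a random variable with finite range. Let $z$ be independent of $(X,\Psi)$, and let $\pi_z:A\to[0,1]$ satisfy $\E\pi_z(x)\le\rho$ for all $x$. Obtain $X'$ from $X$ by keeping each point located at $x$ independently with probability $\pi_z(x)$. Then
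\[
I(X';\Psi\mid z)\le\rho\,I(X;\Psi).
\]
\end{lem}

\begin{proof}
Fix an integer $T$, and give each point of $X$ an independent uniform label in $[T]$. This produces a Poisson sample $\widetilde X$ of $A\times[T]$ with $I(\widetilde X;\Psi)=I(X;\Psi)$.

Order $A\times[T]$ and write $\widetilde X_i$ for the $i$th multiplicity. These multiplicities are independent, so $I(\widetilde X_i;\Psi\mid\widetilde X_U)$ is increasing in the set $U\not\ni i$. By the chain rule, every fixed $S\subseteq A\times[T]$ therefore satisfies
\[
I(\widetilde X_S;\Psi)\le\sum_{i\in S}I(\widetilde X_i;\Psi\mid\widetilde X_{<i}).
\]
The sum of these terms over all $i$ is $I(\widetilde X;\Psi)$.

Given $z$, form $S$ by choosing, for each $x$, a uniformly random set of $\lceil T\pi_z(x)\rceil$ labels. Each coordinate belongs to $S$ with probability at most $\rho+1/T$. For fixed $z$ and $S$, a further independent thinning of $\widetilde X_S$ has the same joint distribution with $\Psi$ as $X'$ does. By data processing, $I(X';\Psi\mid z)\le(\rho+1/T)I(X;\Psi)$. Now let $T\to\infty$.
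\end{proof}

We also need the following special case of the variational formula for relative entropy.

\begin{lem}\label{lem:variational}
Let $X$ be a Poisson sample of $A$ with intensity $\lambda$. Let $\Theta$ be a random variable, and let $h_\Theta:A\to[0,\infty)$ be determined by $\Theta$. Then
\[
\E\sum_xX(x)h_\Theta(x)\le I(X;\Theta)+\E\sum_x\lambda(x)\bigl(e^{h_\Theta(x)}-1\bigr).
\]
\end{lem}

\begin{proof}
For distributions $P,P'$ and a function $F$, Jensen's inequality gives $\E_PF\le D(P\|P')+\log\E_{P'}e^F$. Fix the value of $\Theta$. Take $P$ to be the conditional law of $X$, take $P'$ to be its unconditional law, and let $F=\sum_xX(x)h_\Theta(x)$. Then $\log\E_{P'}e^F=\sum_x\lambda(x)(e^{h_\Theta(x)}-1)$, and we finish by averaging over $\Theta$.
\end{proof}

\section{Proof of the counting theorem}\label{sec:proof}
In this section we prove Theorem \ref{thm:main}. Fix $G$, $H$, $r$, $\gamma$ and $\Delta$ as in its statement, and a proper coloring $\sigma:V(H)\to[r]$.

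\subsection{Choices of parameters}
Let $C_0$ be a large absolute constant, and put
\[
\ell=\log\frac1\gamma,\qquad s=\bigl\lceil C_0(r+\gamma^{-3}+\log\Delta)\bigr\rceil,\qquad\xi=\frac1{10s},\qquad\varepsilon=10^{-7}\ell^{-2}s^{-5}.
\]
Take $A_1,\dots,A_r$ and $B$ from Lemma \ref{lem:kernel}. There will be $s$ rounds. In each round the reservoir shrinks by a factor of about $\theta$, and information about it shrinks by a factor of $\rho$, where
\[
\theta=(1-\xi)\gamma,\qquad\rho=(1+4\xi)\gamma.
\]
The intended size of each class of the reservoir after round $j$ is
\[
M_j=s^5\theta^{\,j-s}\qquad(0\le j\le s).
\]

\begin{lem}\label{lem:parameters}
The parameters satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $\theta\ge\gamma/2$ and $(\rho/\theta)^s\le2$.
\item $M_j\ge s^5\ge\ell s+3$ for all $j$, and $M_{r-1}\ge32\Delta/\gamma$.
\item $se^{-\ell s}\le\xi$, \ $r2^s\le e^{\ell s^2}$, \ and \ $\gamma^2s^2/1000\ge3\ell s$.
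\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\rho/\theta\le1+6\xi$ and $e^{0.6}<2$. For (b), note that $M_{r-1}\ge e^{s-r}$. The remaining inequalities follow from $1\le\ell\le1/\gamma$ and the choice of $s$.
\end{proof}

Round $j$ uses the class $a_j\in[r]$ with $a_j\equiv j\pmod r$. We assign each $v\in V(H)$ to the last round $j=j(v)\in[s]$ for which
\begin{equation}\label{eq:round}
a_j=\sigma(v)\qquad\text{and}\qquad M_{j-1}\ge32\deg(v)/\gamma.
\end{equation}
Such a round exists by Lemma \ref{lem:parameters}(b). Either $j+r>s$, or round $j+r$ violates the inequality in \eqref{eq:round}. In both cases,
\begin{equation}\label{eq:round-upper}
M_{j(v)-1}\le(2/\gamma)^r\bigl(32\deg(v)/\gamma+s^5\bigr).
\end{equation}
The set $V_j$ of vertices assigned to round $j$ is independent in $H$, since $\sigma$ is constant on it.

\subsection{The reservoir}
We define random multisets $X_0\supseteq X_1\supseteq\dots\supseteq X_s$, points $z_j\in A_{a_j}$ and sets $D_j\subseteq A$. Round $j$ may be \emph{aborted}. We say that \emph{state $j$ is good} if none of the first $j$ rounds is aborted and, for every $a$,
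\[
|d_a(z_1,\dots,z_j)-1|\le j\xi\qquad\text{and}\qquad\mu_a(D_1\cup\dots\cup D_j)\le je^{-2\ell s}.
\]
State $0$ is good. Let $X_0$ be a Poisson sample of $A$ with intensity $M_0/|A_a|$ on $A_a$. Round $j$ runs as follows, each random choice being made with fresh randomness.

\begin{enumerate}
\item Put each point of $X_{j-1}$ into $Y_j$ independently with probability $\xi$. Call the remaining multiset $X_j^-$, and let $Y_j^*$ be the part of $Y_j$ lying in $A_{a_j}$.
\item If state $j-1$ is not good, or if $|Y_j^*|<\xi M_{j-1}/2$, abort the round and set $X_j=\varnothing$.
\item Otherwise let $z_j$ be a uniformly random point of $Y_j^*$, and set
\[
D_j=\bigl\{x\in A:\ \E_{z\in Y_j^*}B(z,x)>1+4\xi\bigr\}.
\]
Form $X_j$ by keeping each point $x$ of $X_j^-$ independently with probability
\[
\pi_j(x)=\gamma B(z_j,x)\,\mathbf 1[x\notin D_j].
\]
\end{enumerate}

Once a round is aborted, so are all later ones. In an aborted round we take $\pi_j=0$ and let $z_j$ be a dummy symbol. The \emph{history} $\F_j=(Y_1,z_1,\dots,Y_j,z_j)$ determines the sets $D_1,\dots,D_j$ and whether state $j$ is good. Define
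\[
f_j(x)=\mathbf 1[x\notin D_1\cup\dots\cup D_j]\prod_{i\le j}B(z_i,x),
\]
with $f_j=0$ if round $j$ is aborted. Note that $f_j\le e^{\ell s}$.

\begin{claim}\label{claim:poisson}
Conditionally on $\F_j$, the multiset $X_j$ is a Poisson sample with intensity $M_jf_j(x)/|A_a|$ at $x\in A_a$. Moreover, $\E[\pi_j(x)\mid\F_{j-1},Y_j]\le\rho$ for all $x$, and $\E|X_j|\le2rM_j$.
\end{claim}

\begin{proof}
We use induction on $j$. Given $\F_{j-1}$, the multisets $Y_j$ and $X_j^-$ are independent Poisson samples. The function $\pi_j$ is determined by $\F_j$, and $M_j=(1-\xi)\gamma M_{j-1}$. This proves the first statement. The second follows from the definition of $D_j$. It gives $\E|X_j|\le\rho^jrM_0$, which is at most $2rM_j$ by Lemma \ref{lem:parameters}(a).
\end{proof}

\begin{claim}\label{claim:abort}
With probability at least $1/2$, no round is aborted.
\end{claim}

\begin{proof}
It suffices to show that for each $j$, the probability that state $j-1$ is good and state $j$ is not good is $O(s^{-4})$. Write $\z=(z_1,\dots,z_{j-1})$ and $a=a_j$.

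If state $j-1$ is good, then by Lemma \ref{lem:parameters}(c),
\begin{equation}\label{eq:mass}
\E_{x\in A_a}f_{j-1}(x)\ge d_a(\z)-se^{-2\ell s}e^{\ell s}\ge d_a(\z)-\xi\ge0.8.
\end{equation}
Given such a history, $|Y_j^*|$ is Poisson with mean at least $0.8\,\xi M_{j-1}$, and $\xi M_{j-1}\ge s^4/10$. By Chebyshev's inequality, round $j$ is aborted with probability $O(s^{-4})$.

Given also $|Y_j^*|$, the points of $Y_j^*$ are independent, with law proportional to $f_{j-1}$ on $A_a$. In particular, for every $y\in A_a$,
\begin{equation}\label{eq:density}
\Pr(\text{round $j$ is not aborted and }z_j=y\mid\F_{j-1})\le2e^{\ell s}/|A_a|.
\end{equation}

Call $x\in A$ \emph{exceptional} if $|d_b(\z,x)-d_b(\z)|>\xi$ for some $b$, and let $W$ be the set of exceptional points. Apply \eqref{eq:density} to each earlier round. On the event that state $j-1$ is good, the law of $\z$ is then at most $(2e^{\ell s})^s$ times the uniform product law. Lemma \ref{lem:codegree} now gives, for each $b$,
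\begin{equation}\label{eq:exceptional}
\E\bigl[\mathbf 1[\text{state $j-1$ is good}]\,\mu_b(W)\bigr]\le(2e^{\ell s})^s\cdot re^{-3\ell s^2}\le e^{-\ell s^2}.
\end{equation}
By \eqref{eq:density} and \eqref{eq:exceptional}, the probability that round $j$ is not aborted and $z_j\in W$ is at most $2e^{\ell s-\ell s^2}$.

Now fix a good history $\F_{j-1}$, a value $|Y_j^*|\ge\xi M_{j-1}/2$ and a point $x\notin W$. By \eqref{eq:mass}, a point $z$ of $Y_j^*$ satisfies
\[
\E B(z,x)\le\frac{d_a(\z,x)}{d_a(\z)-\xi}\le\frac{d_a(\z)+\xi}{d_a(\z)-\xi}\le1+3\xi.
\]
Since $0\le B\le1/\gamma$, Hoeffding's inequality shows that $x\in D_j$ with probability at most
\[
\exp\bigl(-2|Y_j^*|\xi^2\gamma^2\bigr)\le\exp(-\gamma^2s^2/1000)\le e^{-3\ell s}.
\]
Together with \eqref{eq:exceptional}, this bounds the expectation of $\mathbf 1[\text{round $j$ is not aborted}]\,\mu_b(D_j)$ by $2e^{-3\ell s}$. By Markov's inequality, the probability that the round is not aborted and $\mu_b(D_j)>e^{-2\ell s}$ for some $b$ is at most $2re^{-\ell s}$.

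If state $j-1$ is good and none of these three events occurs, then state $j$ is good. Each of the three has probability $O(s^{-4})$, as required.
\end{proof}

\subsection{The embedding}
We now build a random map $\varphi$ with $\varphi(v)\in A_{\sigma(v)}$ for all $v$. After round $j$, we embed the vertices of $V_j$. If the round is not aborted, the \emph{list} $L_v$ of $v\in V_j$ consists of those $x\in A_{a_j}$ that are adjacent
\begin{itemize}
\item to $\varphi(u)$ for every neighbor $u$ of $v$ with $j(u)<j$, and
\item to every point of $X_j$ outside $A_{a_j}$.
\end{itemize}
If the round is aborted, we let $L_v=A_{a_j}$. In either case we choose $\varphi(v)$ uniformly from $L_v$, with fresh randomness. These choices have no influence on the reservoir. The first claim shows that they can always be made.

\begin{claim}\label{claim:witness}
If round $j$ is not aborted, then $z_j\in L_v$ for all $v\in V_j$. If no round is aborted, then $\varphi$ is a homomorphism.
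\end{claim}

\begin{proof}
Every point $x$ of $X_j$ has $B(z_j,x)>0$, so it is adjacent to $z_j$ if it lies outside $A_{a_j}$. Next let $u\in V_i$ be a neighbor of $v$ with $i<j$. Then $a_i\ne a_j$ and round $i$ was not aborted. Since $z_j$ is a point of $X_{j-1}\subseteq X_i$ outside $A_{a_i}$, it is adjacent to $\varphi(u)$. The last statement holds because each $V_j$ is independent.
\end{proof}

Define the \emph{cost} of a vertex $v$ to be
\[
\kappa(v)=\E\log\bigl(|A_{\sigma(v)}|/|L_v|\bigr).
\]
For $T\subseteq V(H)$, let $\Psi_j(T)$ be the restriction of $\varphi$ to $T\cap(V_1\cup\dots\cup V_j)$, and put
\[
J_j(T)=I\bigl(X_j;\Psi_j(T)\mid\F_j\bigr).
\]
The next two claims bound each of the quantities $J$ and $\kappa$ in terms of the other.

\begin{claim}\label{claim:information}
For all $T$ and $j$,
\[
J_j(T)\le\sum_{u\in T:\ j(u)\le j}\rho^{\,j-j(u)}\kappa(u).
\]
\end{claim}

\begin{proof}
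Since $J_0(T)=0$, it is enough to prove that $J_j(T)\le\rho J_{j-1}(T)+\sum_{u\in T\cap V_j}\kappa(u)$. Write $\Psi=\Psi_{j-1}(T)$.

Conditionally on $(\F_{j-1},Y_j)$, the multiset $X_j^-$ is a Poisson sample, and $z_j$ is independent of $(X_j^-,\Psi)$. Lemma \ref{lem:thin} and Claim \ref{claim:poisson} give
\[
I(X_j;\Psi\mid\F_j)\le\rho\,I(X_j^-;\Psi\mid\F_{j-1},Y_j)\le\rho\,I(X_j^-,Y_j;\Psi\mid\F_{j-1})=\rho J_{j-1}(T).
\]
The equality holds because $X_{j-1}$ was split using fresh randomness.

We now append the values $\varphi(u)$, for $u\in T\cap V_j$, one at a time. By the chain rule, appending $\varphi(u)$ increases the information by at most
\[
\log|A_{a_j}|-\mathbf H\bigl(\varphi(u)\mid\text{all earlier random choices}\bigr)=\kappa(u).\qedhere
\]
\end{proof}

\begin{claim}\label{claim:list}
If $v\in V_j$, and $T$ is the set of neighbors of $v$ in $H$, then
\[
\kappa(v)\le\frac{2J_{j-1}(T)}{M_{j-1}}+3rM_{j-1}.
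\]
\end{claim}

\begin{proof}
Write $a=a_j$, $M=M_{j-1}$ and $\Psi=\Psi_{j-1}(T)$. Let $X^{\mathrm{in}}$ and $X^{\mathrm{out}}$ be the parts of $X_{j-1}$ inside and outside $A_a$, and let $Z$ be the support of $X^{\mathrm{out}}$.

For $P\subseteq Z$, let $L(P)$ be the set of points of $A_a$ that are adjacent to all of $P$ and to all values of $\Psi$. For $x\in A_a$, set
\[
g(x)=\max\bigl\{\log(|A_a|/|L(P)|):\ P\subseteq Z,\ x\in L(P)\bigr\},
\]
with $g(x)=0$ if there is no such $P$. Summing over the choices of $P$ shows that $\E_{x\in A_a}e^{g(x)}\le1+2^{|Z|}\le e^{|Z|+1}$. Hence the function
\[
h(x)=\max\bigl(0,\ g(x)-|Z|-1-\ell s\bigr)
\]
satisfies $\E_{x\in A_a}(e^{h(x)}-1)\le e^{-\ell s}$. It is determined by $\Theta=(\Psi,X^{\mathrm{out}})$.

Conditionally on $\F_{j-1}$, the intensity of $X^{\mathrm{in}}$ is at most $Me^{\ell s}/|A_a|$ at each point, and $X^{\mathrm{in}}$ is independent of $X^{\mathrm{out}}$. The independence gives
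\[
I(X^{\mathrm{in}};\Theta\mid\F_{j-1})=I(X^{\mathrm{in}};\Psi\mid\F_{j-1},X^{\mathrm{out}})\le J_{j-1}(T).
\]
Applying Lemma \ref{lem:variational} for each value of $\F_{j-1}$, we obtain
\begin{equation}\label{eq:sum-h}
\E\sum_{x\in A_a}X^{\mathrm{in}}(x)h(x)\le J_{j-1}(T)+M.
\end{equation}

If round $j$ is aborted, then $\log(|A_a|/|L_v|)=0$. Otherwise $L_v=L(P)$ for some $P\subseteq Z$, and $z_j\in L_v$ by Claim \ref{claim:witness}. Thus
\[
\log(|A_a|/|L_v|)\le g(z_j)\le h(z_j)+|Z|+1+\ell s.
\]
In this case $z_j$ is uniform on $Y_j^*$, which has at least $\xi M/2$ points. Each point of $X^{\mathrm{in}}$ enters $Y_j^*$ with probability $\xi$, independently of $h$. So by \eqref{eq:sum-h},
\[
\E\bigl[\mathbf 1[\text{round $j$ is not aborted}]\,h(z_j)\bigr]\le\frac2{\xi M}\,\E\sum_{z\in Y_j^*}h(z)\le\frac{2J_{j-1}(T)}M+2.
\]
Finally, $\E|Z|\le2rM$ by Claim \ref{claim:poisson}, and $\ell s+3\le M$ by Lemma \ref{lem:parameters}(b).
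\end{proof}

We can now bound all the costs. This is the step that needs $\rho$ to be very close to $\theta$.

\begin{claim}\label{claim:cost}
Every vertex $v$ satisfies $\kappa(v)\le4rM_{j(v)-1}$.
\end{claim}

\begin{proof}
We use induction on $j=j(v)$. If $u$ is a neighbor of $v$ with $j(u)=i<j$, then by Lemma \ref{lem:parameters}(a),
\[
\rho^{\,j-1-i}\kappa(u)\le4r\rho^{\,j-1-i}M_{i-1}=\frac{4rM_{j-1}}{\theta}\Bigl(\frac\rho\theta\Bigr)^{j-1-i}\le\frac{16rM_{j-1}}\gamma.
\]
By Claim \ref{claim:information}, the neighborhood $T$ of $v$ has $J_{j-1}(T)\le16rM_{j-1}\deg(v)/\gamma$. Claim \ref{claim:list} and \eqref{eq:round} then give
\[
\kappa(v)\le32r\deg(v)/\gamma+3rM_{j-1}\le4rM_{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda=\sum_v\log(|A_{\sigma(v)}|/|L_v|)$, which is nonnegative. By Claim \ref{claim:cost} and \eqref{eq:round-upper},
\[
\E\Lambda\le\Lambda_0:=4r(2/\gamma)^r\bigl(64m/\gamma+ns^5\bigr).
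\]
Markov's inequality and Claims \ref{claim:abort} and \ref{claim:witness} show that, with probability at least $1/4$, the map $\varphi$ is a homomorphism and $\Lambda\le4\Lambda_0$.

Condition on the whole reservoir process. Each possible outcome of $\varphi$ then has probability
\[
\prod_v|L_v|^{-1}=e^\Lambda\prod_v|A_{\sigma(v)}|^{-1}.
\]
So there are at least $\frac14e^{-4\Lambda_0}\prod_v|A_{\sigma(v)}|$ homomorphisms from $H$ to $G$. By the bound on the class sizes in Lemma \ref{lem:kernel},
\[
t(H,G)\ge\tfrac14\exp(-4\Lambda_0-n\ell/\varepsilon).
\]
Since $\ell/\varepsilon=10^7\ell^3s^5$ and $s=O(r\gamma^{-3}\log\Delta)$, the theorem follows with $C=\gamma^{-O(r)}$.
\end{proof}

\section{Consequences for Ramsey multiplicity}\label{sec:ramsey}
For fixed $H$, only $O(N^{n-1})$ maps $V(H)\to[N]$ fail to be injective. We may therefore count homomorphisms instead of labeled copies throughout this section.

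\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
In a $q$-coloring, every set of $R=q^{qr}$ vertices contains a monochromatic $K_r$, by the Erd\H os--Szekeres bound. By double counting, a $q$-coloring of $K_N$ with $N\ge R$ contains at least $\binom Nr/\binom Rr$ such cliques. For large $N$, some color class $G$ therefore has $t(K_r,G)\ge1/(qR^r)$. Apply Theorem \ref{thm:main} to $G$ with $\gamma=q^{-qr^2-1}$.
\end{proof}

For Corollary \ref{cor:turan} we need many cliques on vertices of large degree. The argument is a variant of one in \cite[Section 3]{FW}.

\begin{lem}\label{lem:degrees}
For $r\ge3$ and $0<\alpha<1/(r-1)$ there is $\gamma>0$ such that the following holds for large $N$. In every two-coloring of $K_N$, there is a color with at least $\gamma N^r$ copies of $K_r$ all of whose vertices have degree at least $\alpha N$ in that color.
\end{lem}

\begin{proof}
Suppose not, and take a sequence of colorings with $N\to\infty$ in which both colors have only $o(N^r)$ such cliques. Let $V_R$ and $V_B$ be the sets of vertices with red and blue degree at least $\alpha N$, respectively. They cover all vertices since $\alpha<1/2$. By Ramsey's theorem and double counting, $|V_R\cap V_B|=o(N)$.

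Write $|V_R\setminus V_B|=xN$ and $|V_B\setminus V_R|=yN$, so that $x+y=1-o(1)$. By supersaturation \cite{ES}, the set $V_R\setminus V_B$ spans at least $(x^2/(r-1)-o(1))N^2/2$ blue edges. Likewise, $V_B\setminus V_R$ spans at least $(y^2/(r-1)-o(1))N^2/2$ red edges.

Add up the blue degrees over the first set and the red degrees over the second. Every edge between the two sets is counted once, so
\[
\alpha+o(1)\ge\frac{x^2+y^2}{r-1}+xy\ge\frac{(x+y)^2}{r-1}.
\]
This contradicts $\alpha<1/(r-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:turan}]
The Tur\'an coloring gives $c(H)\le(r-1)^{-w}$. For the lower bound, fix $\alpha<1/(r-1)$ and take the color given by Lemma \ref{lem:degrees}. Let $G$ be the spanning subgraph formed by the edges of this color whose ends both have degree at least $\alpha N$ in it.

Theorem \ref{thm:main} gives $t(H_0,G)\ge\exp(-O_{r,\alpha}(m_0\log^5m_0))=e^{-o(w)}$. Each homomorphism from $H_0$ to $G$ extends to the pendant vertices, in the same color, in at least $(\alpha N)^w$ ways. Hence $c(H)\ge\alpha^we^{-o(w)}$, and we let $\alpha$ tend to $1/(r-1)$.
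\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:third}]
Let $D=\lfloor\sqrt r\rfloor$. Form $H$ from a copy of $K_r$ and $r$ disjoint copies of $K_D$, by joining the $i$th vertex of $K_r$ to one vertex of the $i$th small clique. This graph has the stated parameters.

Put $p=r^{-1/3}$ and $P=\lceil e^{pr/4}\rceil$, so that $1/P\le p^D$ for large $r$. Color each edge of $K_P$ blue with probability $p$ and red otherwise, independently. The expected number of red copies of $K_r$ is at most $P^re^{-p\binom r2}=o(1)$.

Call a map $[D]\to[P]$ \emph{blue} if its image spans only blue edges. Group the maps by their partition into fibers, of which there are at most $D^D$. The expected proportion of blue maps is then at most
\[
D^D\max_{1\le j\le D}P^{\,j-D}p^{\binom j2}\le D^Dp^{\binom D2},
\]
where we used $\binom D2-\binom j2\le D(D-j)$. So some coloring has no red $K_r$, and has a proportion of blue maps which is at most $2D^Dp^{\binom D2}=r^{-(1/6+o(1))r}$.

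Blow this coloring up into $P$ equal parts, and color the edges inside the parts blue. There is still no red $K_r$, and hence no red $H$. Since $H$ contains $r$ disjoint copies of $K_D$, its blue density is at most $r^{-(1/6+o(1))r^2}=m^{-(1/12+o(1))m}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Vertices of small degree}
The term $n\log^5\Delta$ has two sources. The classes $A_a$ are small, because they must stay regular through all $s$ rounds. In addition, the reservoir is restricted to one more neighborhood in each round, and vertices embedded late pay for all of these restrictions. More careful estimates might lower the exponent $5$, but the second effect alone costs about $\log\Delta$ per vertex in our argument. We expect that the term can be removed.

\begin{conj}
For all $r$ and $\gamma>0$ there is $C$ such that $t(H,G)\ge e^{-Ce(H)}$ whenever $\chi(H)\le r$ and $t(K_r,G)\ge\gamma$.
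\end{conj}

For $r=2$ this follows from \cite{CFS1}.

\subsection{The dependence on the chromatic number}
For two colors, the best constant in Theorem \ref{thm:ramsey} is at least $\Omega(\log r)$ by Proposition \ref{prop:third}, and at most $2^{O(r^3)}$. Our upper bound is exponential because the reservoir shrinks once for each of the $r$ classes. Is it true that $c(H)\ge\chi(H)^{-O(m)}$ for every graph with $m$ edges? This would be a sharp form of Fox's conjecture.

With three or more colors, a large clique with pendant edges shows that chromatic number $m^{\Omega(1)}$ can force $c_q(H)\le2^{-m^{1+\Omega(1)}}$. We do not know whether $\chi(H)=m^{o(1)}$ is enough to guarantee $c_q(H)\ge2^{-m^{1+o(1)}}$.

\begin{thebibliography}{99}

\bibitem{BR} S.~A. Burr and V.~Rosta, On the Ramsey multiplicities of graphs---problems and recent results, \emph{J. Graph Theory} \textbf{4} (1980), 347--361.

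\bibitem{CL} W.~Chen and Q.~Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986), 23--37.

\bibitem{CFS1} D.~Conlon, J.~Fox and B.~Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} \textbf{20} (2010), 1354--1366.

\bibitem{CFS2} D.~Conlon, J.~Fox and B.~Sudakov, Short proofs of some extremal results II, \emph{J. Combin. Theory Ser. B} \textbf{121} (2016), 173--196.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{Erdos} P.~Erd\H os, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{7} (1962), 459--464.

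\bibitem{ES} P.~Erd\H os and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} \textbf{3} (1983), 181--192.

\bibitem{FHHK} Y.~Filmus, H.~Hatami, K.~Hosseini and E.~Kelman, Sparse graph counting and Kelley--Meka bounds for binary systems, in \emph{Proc. FOCS 2024}.

\bibitem{Fox} J.~Fox, There exist graphs with super-exponential Ramsey multiplicity constant, \emph{J. Graph Theory} \textbf{57} (2008), 89--98.

\bibitem{FS} J.~Fox and B.~Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} \textbf{29} (2009), 153--196.

\bibitem{FW} J.~Fox and Y.~Wigderson, Ramsey multiplicity and the Tur\'an coloring, \emph{Adv. Comb.} (2023), Paper No.~2.

\bibitem{FWZ} J.~Fox, Y.~Wigderson and Y.~Zhou, Finding blowups one vertex at a time, arXiv:2605.23301.

\bibitem{Goodman} A.~W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} \textbf{66} (1959), 778--783.

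\bibitem{KLM} Z.~Kelley, S.~Lovett and R.~Meka, Explicit separations between randomized and deterministic for number-on-forehead communication, in \emph{Proc. STOC 2024}.

\bibitem{KM} Z.~Kelley and R.~Meka, Strong bounds for 3-progressions, in \emph{Proc. FOCS 2023}.

\bibitem{Nikiforov} V.~Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. Lond. Math. Soc.} \textbf{40} (2008), 23--25.

\bibitem{Sidorenko} A.~F. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} \textbf{46} (1989), 877--882.

\bibitem{Thomason} A.~Thomason, A disproof of a conjecture of Erd\H os in Ramsey theory, \emph{J. London Math. Soc. (2)} \textbf{39} (1989), 246--255.

\end{thebibliography}
\end{document}
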